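\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\cL{\mathcal{L}}
\def\eps{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\half}{\tfrac12}

\title[The spectral gap of dense random geometric graphs]{On the Spectral Gap of Dense Random Geometric Graphs:\\ Dependence on the Radius and on the Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the normalized Laplacian of the random geometric graph $G(n,r)$, with vertices uniform in the unit ball of a norm on $\R^d$ and with $r\in(0,2)$ fixed. For the cube, Adhikari, Adler, Bobrowski and Rosenthal showed that the limiting spectral gap is below, equal to, or above $1/2$ according as $r$ is below, equal to, or above $1$. They conjectured that the gap is continuous and monotone in $r$, and that similar results hold for other norms, including the Euclidean one. We prove the first conjecture. We prove the second for the Euclidean norm in every dimension, and disprove it for general norms: for every $r\ne1$ there are norms with an arbitrarily small gap. We also show that at $r=1$ the value $1/2$ is a limiting eigenvalue, of multiplicity at least $d$, for every norm.
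\end{abstract}

\maketitle

\section{Introduction}

For a graph on $n$ vertices with adjacency matrix $A$ and diagonal degree matrix $D$, put
\[
W:=D^{-1/2}AD^{-1/2},\qquad \cL:=I-W .
\]
The matrix $\cL$ is the {\it normalized Laplacian}, and its second smallest eigenvalue is the {\it spectral gap}. The gap controls the expansion of the graph and the mixing of the random walk on it, cf.~\cite{chung}.

Let $\|\cdot\|$ be a norm on $\R^d$ with closed unit ball $B$, and let $X_1,X_2,\ldots$ be independent and uniform in $B$. The {\it random geometric graph} $G(n,r)$ joins two distinct indices $i,j\le n$ when $h_r(X_i,X_j)=1$, where
\[
h_r(x,y):=\one_{\|x-y\|\le r};
\]
see \cite{penrose}. We keep $r\in(0,2)$ fixed as $n\to\infty$, so the graph is dense. A dense Erd\H{o}s-R\'enyi graph has a gap close to $1$, cf.~\cite{HKP}, but here the geometry leaves its mark on the spectrum.

This was shown by Adhikari, Adler, Bobrowski and Rosenthal \cite{AABR} for $B=[-1,1]^d$. They proved that the limiting gap is smaller than $1/2$ for $r<1$, equal to $1/2$ for $r=1$, and larger than $1/2$ for $r>1$. We call this statement the {\it trichotomy}. At $r=1$ they found at least $\binom dk$ eigenvalues of $W$ near $2^{-k}$, and confined the others to $(-0.3,0.3)$. Their proofs use the product structure of the cube, and their paper ends with two conjectures.
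\begin{enumerate}
\item[(A)] For the cube, the limit of the second eigenvalue of $W$ is continuous and decreasing in $r\in(0,2)$.
\item[(B)] Qualitatively similar results hold for other norms, including the Euclidean norm.
\end{enumerate}
Following the introduction of \cite{AABR}, we take the points in (B) from the unit ball of the norm in question. To our knowledge both conjectures have remained open. In this paper we prove (A), prove (B) for the Euclidean norm, and show that the trichotomy fails for general norms.

\medskip
\paragraph{\bf Links in Vietoris-Rips complexes.}
The case $r=1$ describes, after scaling, the link of an interior vertex in a random Vietoris-Rips complex. The value $1/2$ is the threshold that the gap of such a link must exceed in Garland's method \cite{garland}, and this was a motivation for \cite{AABR}.

The closest later work that we know is by Liu, Mohanty, Schramm and Yang \cite{LMSY}. They treat links on a sphere with connection rule $u\cdot v\ge\tau$, and bound the second eigenvalue by $\tau/(1+\tau)$, up to errors that vanish as the dimension grows. They too separate the radial and angular variables. They also note that the trickling-down theorem prevents the links of an $L^\infty$ torus from having a gap above $1/2$. Our Euclidean result is an exact flat counterpart of their bound, valid in each fixed dimension, and Lemma \ref{lem:three} identifies the eigenfunctions behind their obstruction for every norm.

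\section{Main results}

Write $\lambda_1^{(n)}\ge\cdots\ge\lambda_n^{(n)}$ for the eigenvalues of the matrix $W_{n,r}$ associated with $G(n,r)$. Almost surely there are no isolated vertices for large $n$, so $W_{n,r}$ is defined. By Lemma \ref{lem:conv} below, the limit
\[
\gamma(B,r):=\lim_{n\to\infty}\big(1-\lambda_2^{(n)}\big)
\]
exists almost surely and is deterministic. None of the results changes if a loop is added at each vertex.

Our first result proves Conjecture (A), with strict monotonicity.

\begin{thm}\label{thm:cube}
Let $B=[-1,1]^d$. The function $r\mapsto\gamma(B,r)$ does not depend on $d$, and is a continuous, strictly increasing bijection from $(0,2)$ onto $(0,1)$. In addition, almost surely,
\[
\lim_{n\to\infty}\max_{k\ge2}|\lambda_k^{(n)}|=1-\gamma(B,r).
\]
\end{thm}

The second result proves the Euclidean case of Conjecture (B). Its three parts correspond to the three theorems of \cite{AABR}.

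\begin{thm}\label{thm:euclid}
Let $B$ be the Euclidean unit ball in $\R^d$, $d\ge2$. Almost surely, the following statements hold.
\begin{enumerate}
\item If $r=1$, then
\[
\lim_{n\to\infty}\lambda_k^{(n)}=\half\quad\text{for } 2\le k\le d+1,
\qquad\text{and}\qquad
\lim_{n\to\infty}\max_{k>d+1}|\lambda_k^{(n)}|<\half .
\]
\item If $1<r<2$, then $0<\lim_n\lambda_2^{(n)}\le\lim_n\max_{k\ge2}|\lambda_k^{(n)}|<\half$.
\item If $0<r<1$, then $\half<\lim_n\lambda_2^{(n)}<1$.
\end{enumerate}
\end{thm}

For general norms the trichotomy is false. The gap can be close to $0$ even when $r$ is close to the diameter of $B$.

\begin{thm}\label{thm:counter}
For every $r\in(0,2)\setminus\{1\}$ and $\eps>0$ there are a dimension $d$ and a norm on $\R^d$ whose unit ball satisfies $\gamma(B,r)<\eps$. The ball can be taken to be a polytope that is symmetric in all coordinate hyperplanes.
\end{thm}

The eigenvalue $1/2$ at $r=1$, on the other hand, is present for every norm.

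\begin{thm}\label{thm:all}
Let $r=1$.
\begin{enumerate}
\item For every norm on $\R^d$ and every $\delta>0$, almost surely, $W_{n,1}$ has at least $d$ eigenvalues in $(\half-\delta,\half+\delta)$ for all large $n$. In particular, $\gamma(B,1)\le\half$.
\item The unit balls for which the conclusion of Theorem \ref{thm:euclid}(1) holds form an open set in the Hausdorff metric. This set contains the Euclidean ball and the cube.
\end{enumerate}
\end{thm}

In terms of the gap, Theorems \ref{thm:euclid}-\ref{thm:all} give the following answer to Conjecture (B).

\begin{corollary}\label{cor}
The trichotomy holds for the Euclidean ball in every dimension $d\ge 2$. For every $r\in(1,2)$ it fails for some norm. For every norm sufficiently close to the Euclidean norm or to the $L^\infty$ norm, $\gamma(B,1)=\half$.
\end{corollary}

We do not prove that $\gamma(B,1)=1/2$ for every norm; see Section \ref{sec:conclusion}.

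\section{Spectral convergence}\label{sec:conv}

We write $|S|$ for the volume of a set $S$. For $0<r\le2$ and $x\in B$, define
\[
L_x:=B\cap(x+rB),\qquad Pf(x):=\frac1{|L_x|}\int_{L_x}f(y)\,dy .
\]
By convexity, $L_x$ contains $(1-\frac r2)x+\frac r2B$, and so
\begin{equation}\label{eq:deg}
|L_x|\ge (r/2)^d|B| .
\end{equation}

A {\it random edge} is a pair $(X,Y)$ that is uniform on $\{(x,y)\in B^2:\|x-y\|\le r\}$. Let $\pi$ be the law of $X$, whose density is proportional to $|L_x|$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\pi)$. Then
\[
\langle f,Pg\rangle=\E[f(X)g(Y)],
\]
so $P$ is a self-adjoint contraction. Multiplication by $\sqrt{|L_x|}$ conjugates $P$ to the Hilbert-Schmidt operator on $L^2(B,dx)$ with the bounded kernel
\begin{equation}\label{eq:K}
K(x,y):=\frac{h_r(x,y)}{\sqrt{|L_x|\,|L_y|}} .
\end{equation}
For the cube, this is the limiting operator of \cite{AABR}. We list the positive eigenvalues of $P$ as $1=\lambda_1\ge\lambda_2\ge\cdots$, adding zeros if there are finitely many, and we write $\lambda_-\le0$ for the bottom of the spectrum.

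Given two square-summable lists of reals, extend each by infinitely many zeros, and let $\delta_2$ be the infimum, over all matchings, of the $\ell^2$ distance between them. We use the following theorem of Koltchinskii and Gin\'e \cite[Theorem 3.1]{KG}. If the $X_i$ are i.i.d.\ with law $\nu$ and $k\in L^2(\nu\times\nu)$ is symmetric, then the spectrum of the matrix $(n^{-1}k(X_i,X_j)\one_{i\ne j})_{i,j\le n}$ converges almost surely, in $\delta_2$, to the spectrum of the operator on $L^2(\nu)$ with kernel $k$.

\begin{lemma}\label{lem:conv}
Almost surely, the spectrum of $W_{n,r}$ converges to that of $P$ in $\delta_2$. In particular, $\lambda_k^{(n)}\to\lambda_k$ for every fixed $k$, and $\lambda_n^{(n)}\to\lambda_-$.
\end{lemma}

\begin{proof}
Apply the theorem with $\nu$ uniform on $B$ and $k=|B|K$, and call the resulting matrix $M_n$. Given $X_i$, the degree $d_i$ is binomial with parameters $n-1$ and $|L_{X_i}|/|B|$. Hoeffding's inequality and the Borel-Cantelli lemma show that, almost surely,
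\[
\max_{i\le n}\Big|\frac{d_i}{n}-\frac{|L_{X_i}|}{|B|}\Big|\to0 .
\]
By \eqref{eq:deg}, the entries of $W_{n,r}-M_n$ are then uniformly $o(1/n)$, so its Hilbert-Schmidt norm tends to zero. The Hoffman-Wielandt inequality finishes the proof.
\end{proof}

\section{Outline for the proofs of Theorems \ref{thm:cube}-\ref{thm:all}}

Lemma \ref{lem:conv} reduces all four theorems to statements about $P$, which we prove in four steps.

\smallskip
\noindent{\bf Step I:} At $r=1$ a random edge defines an exchangeable triple of vectors with sum zero. This produces the eigenvalue $1/2$ for every norm (Lemma \ref{lem:three}).

\smallskip
\noindent{\bf Step II:} On an interval, the second eigenfunction is odd and monotone (Lemma \ref{lem:monotone}). For $r\le 1$, decreasing $r$ amounts to lengthening the interval, and we extend the eigenfunction by constants to obtain a test function (Lemma \ref{lem:strict}).

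\smallskip
\noindent{\bf Step III:} In the Euclidean ball, $L_x$ is a union of two caps, and their relative volumes change order at $r=1$ (Lemma \ref{lem:caps}). This one fact controls both the non-radial eigenfunctions (Lemma \ref{lem:reflect}) and the radial ones (Lemma \ref{lem:radial}).

\smallskip
\noindent{\bf Step IV:} For $r\ne1$, a typical vertex and a typical rescaled edge vector of a high-dimensional cube have different $L^1$ norms. We amplify this difference to build a norm in which one coordinate hardly changes along an edge (Lemma \ref{lem:counter}).

\smallskip
Steps I-III occupy Section \ref{sec:spec}, and Step IV occupies Section \ref{sec:counter}. The proofs are assembled in Section \ref{sec:proofs}.

\section{The spectrum of the limiting operators}\label{sec:spec}

\subsection{General statements}
We begin with facts that hold for every norm and every $r\in(0,2]$.

\begin{lemma}\label{lem:general}
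\begin{enumerate}
\item Eigenfunctions of $P$ with non-zero eigenvalue are continuous on $B$.
\item We have $\lambda_2<1$, and
\begin{equation}\label{eq:var}
1-\lambda_2=\inf_{0\ne f\perp 1}\frac{\E[(f(X)-f(Y))^2]}{\E[f(X)^2+f(Y)^2]} .
\end{equation}
\item Each $\lambda_k$, and also $\lambda_-$, is a continuous function of $(B,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $x\mapsto\one_{L_x}$ is continuous from $B$ to $L^2$. Together with \eqref{eq:deg}, this gives (1).

Formula \eqref{eq:var} is the Rayleigh principle. If $Pf=f$, then $f(X)=f(Y)$ almost surely. Since $f$ is continuous, it is locally constant and hence constant. Thus $\lambda_2<1$.

For (3), let $B_j\to B$ and $r_j\to r$, and extend the kernels \eqref{eq:K} by zero to $\R^d\times\R^d$. They converge almost everywhere, are uniformly bounded by \eqref{eq:deg}, and vanish outside a common bounded set. The operators therefore converge in norm, and the min-max principle applies.
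\end{proof}

The operator $P$ commutes with every linear isometry of the norm. In particular, it preserves both the even and the odd functions, and odd functions are admissible in \eqref{eq:var}.

\subsection{The spectrum for $r=1$ and an arbitrary norm}
The argument in the next lemma is familiar from the study of Kac-type collision processes \cite{CCL,caputo}.

\begin{lemma}\label{lem:three}
Let $r=1$. The largest eigenvalue of $P$ on odd functions is $1/2$, and its odd eigenfunctions are exactly the linear functions. Every eigenvalue on even functions is larger than $-1/2$.
\end{lemma}

\begin{proof}
The set $L_x=B\cap(x+B)$ is invariant under $y\mapsto x-y$, so its barycenter is $x/2$. Hence $P\ell=\ell/2$ for every linear function $\ell$.

The triple $(Z_1,Z_2,Z_3):=(X,-Y,Y-X)$ is uniform on $\{z\in B^3:z_1+z_2+z_3=0\}$, and is therefore exchangeable. Consequently,
\[
0\le\E\big[(f(Z_1)+f(Z_2)+f(Z_3))^2\big]=3\langle f,f\rangle\mp6\langle f,Pf\rangle,
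\]
with the minus sign for odd $f$ and the plus sign for even $f$. This gives the two bounds in non-strict form.

An eigenfunction that attains equality is continuous, and so satisfies $f(x)+f(y)+f(-x-y)=0$ whenever $x,y,x+y\in B$. If $f$ is odd, this is Cauchy's equation, and $f$ is linear. If $f$ is even, taking first $x=y=0$ and then $y=0$ shows that $f=0$.
\end{proof}

\subsection{The spectrum for the cube}
In this subsection $B=[-1,1]$, and we write $\lambda(r)$ for $\lambda_2$. Here $L_x=[a(x),b(x)]$ with non-decreasing endpoints, and
\[
Pf(x)=\int_0^1f\big((1-t)a(x)+tb(x)\big)\,dt .
\]
Thus $P$ preserves non-decreasing functions. The next lemma is a version of a standard property of monotone Markov chains, cf.~\cite{KK}.

\begin{lemma}\label{lem:monotone}
Let $0<r<2$. Then $\lambda(r)>0$ and $|\lambda_-|\le\lambda(r)$. The eigenvalue $\lambda(r)$ has an odd, non-decreasing eigenfunction $\varphi$ with $\varphi(1)>0$.
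\end{lemma}

\begin{proof}
Let $\lambda_*$ be the norm of $P$ on the orthogonal complement of the constants. It is positive, since $P$ is not the projection onto the constants. Take an eigenfunction $\psi\perp1$ with eigenvalue $\lambda_*$ or $-\lambda_*$. As $P$ maps bounded functions to Lipschitz functions, we may scale $\psi$ so that both $\ell+\psi$ and $\ell-\psi$ are non-decreasing, where $\ell(x)=x$.

By the spectral theorem, $\lambda_*^{-2j}P^{2j}\ell$ converges in $L^2(\pi)$, as $j\to\infty$, to an odd function $u$ with $P^2u=\lambda_*^2u$. Applying $\lambda_*^{-2j}P^{2j}$ to $\ell\pm\psi$ and passing to the limit, we see that $u\pm\psi$ are non-decreasing. Hence $u$ is non-decreasing, and it is not constant because $\psi$ is not.

The function $\varphi:=u+\lambda_*^{-1}Pu$ is then odd, non-decreasing and non-constant, and $P\varphi=\lambda_*\varphi$. It follows that $\lambda(r)=\lambda_*$.
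\end{proof}

\begin{lemma}\label{lem:strict}
If $0<r<r'<2$, then $\lambda(r)>\lambda(r')$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the eigenfunction of Lemma \ref{lem:monotone} for the radius $r'$, and put $\lambda'=\lambda(r')\in(0,1)$. It suffices to treat two cases.

\smallskip
\noindent{\bf Case 1 ($r'\le1$).}
Let $R=r'/r>1$. By scaling, $\lambda(r)$ is the second eigenvalue of the operator $Q$ that averages a function over $[x-r',x+r']\cap[-R,R]$. In the spirit of Weinberger's test function \cite{weinberger}, extend $\varphi$ to $[-R,R]$ by the constant $\varphi(1)$ on the right and $-\varphi(1)$ on the left. The extension, still called $\varphi$, is odd and non-decreasing.

Let $0\le x\le1$. Since $x-r'\ge-1$, lengthening the interval adds to the averaging window only points of $(1,R]$, where $\varphi$ takes its maximum value. Hence
\[
Q\varphi(x)\ge\lambda'\varphi(x),\qquad 0\le x\le1 .
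\]
At $x=1$ the inequality is strict, because an interval of positive length is added and the old average $\lambda'\varphi(1)$ is smaller than $\varphi(1)$. Since $Q\varphi$ is non-decreasing,
\[
Q\varphi(x)\ge Q\varphi(1)>\lambda'\varphi(1)=\lambda'\varphi(x),\qquad 1\le x\le R .
\]
By symmetry, $\varphi\,Q\varphi\ge\lambda'\varphi^2$ on $[-R,R]$, with strict inequality for $|x|\ge1$. The Rayleigh quotient of the odd function $\varphi$ for $Q$ thus exceeds $\lambda'$.

\smallskip
\noindent{\bf Case 2 ($r\ge1$).}
Here we use the formula with which \cite{AABR} compares the radii $r>1$ and $1$. For a radius $s\in[1,2)$, the Rayleigh quotient of the odd function $\varphi$ equals
\[
\frac{\int_0^1\int_0^1\one_{x+y>s}\,\varphi(x)\varphi(y)\,dx\,dy}{\int_0^1\min(2,1+s-x)\,\varphi(x)^2\,dx}.
\]
At $s=r'$ its value is $\lambda'>0$. Recall that $\varphi\ge0$ on $[0,1]$ and $\varphi>0$ near $1$. Replacing $r'$ by $r$ therefore does not decrease the numerator, and strictly decreases the denominator.
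\end{proof}

\begin{remark}
A separation by parity also sharpens the theorem of \cite{AABR} for $r=1$. On $[-1,1]$, the squares of all the eigenvalues sum to $4(\log2)^2-2\kappa$, where
\[
\kappa=\int_0^1\frac{\log(1+x)}{2-x}\,dx\in(0.294,0.295);
\]
see \cite[Section 5]{AABR}. On odd functions the operator is equivalent to the one with kernel $\one_{x+y>1}/\sqrt{(2-x)(2-y)}$ on $[0,1]^2$, whose square has integral $\kappa$. Once $1/2$ and $1$ are removed, the odd and even sums of squares are $\kappa-\frac14<0.045$ and $4(\log2)^2-3\kappa-1<0.04$. Taking tensor products, the eigenvalues for $[-1,1]^d$ outside $(-0.22,0.22)$ are $1$, $1/2$ and $1/4$, with multiplicities exactly $1$, $d$ and $\binom d2$.
\end{remark}

\subsection{The spectrum for the Euclidean ball}
In this subsection $\|\cdot\|$ is the Euclidean norm and $d\ge2$. Let $x=ae_1$ with $|1-r|<a\le1$. The spheres $\partial B$ and $x+r\,\partial B$ meet in the hyperplane $\{y_1=\xi\}$, where
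\[
\xi:=\frac{a^2+1-r^2}{2a}\in(-1,1).
\]
This hyperplane cuts $L_x$ into two caps,
\[
C:=B\cap\{y_1\ge\xi\},\qquad C':=(x+rB)\cap\{y_1\le\xi\},
\]
whose common base has radius $\rho:=\sqrt{1-\xi^2}$. Put $\beta(x):=|C'|/|L_x|$, and extend $\beta$ to be rotation invariant. For $0<\|x\|\le|1-r|$, one of the two balls contains the other, and we set $\beta(x)=1$ if $r<1$ and $\beta(x)=0$ if $r>1$.

\begin{lemma}\label{lem:caps}
For every linear function $\ell$ we have $P\ell=\beta\ell$. For $x\ne0$, the number $\beta(x)$ is larger than, equal to, or smaller than $1/2$ according as $r<1$, $r=1$ or $r>1$.
\end{lemma}

\begin{proof}
Both claims are clear when one ball contains the other. Otherwise take $x=ae_1$, and let $\omega$ be the volume of the unit ball of $\R^{d-1}$. Since $r^2-(\xi-a)^2=\rho^2$,
\begin{align*}
\int_Cy_1\,dy&=\omega\int_\xi^1t(1-t^2)^{\frac{d-1}2}dt=\frac{\omega\rho^{d+1}}{d+1},\\
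\int_{C'}(y_1-a)\,dy&=\omega\int_{-r}^{\xi-a}t(r^2-t^2)^{\frac{d-1}2}dt=-\frac{\omega\rho^{d+1}}{d+1}.
\end{align*}
Adding these gives $\int_{L_x}y_1\,dy=a|C'|$. By symmetry about the axis, the barycenter of $L_x$ is $\beta(x)x$, which is the first claim.

At distance $s$ from the common base, the sections of $C$ and $C'$ have squared radii
\[
(\rho^2-2\xi s-s^2)_+\qquad\text{and}\qquad(\rho^2-2(a-\xi)s-s^2)_+ .
\]
As $(a-\xi)-\xi=(r^2-1)/a$, the difference $|C|-|C'|$ has the sign of $r-1$.
\end{proof}

Next we consider eigenfunctions that are odd under a reflection, using the usual polarization and Perron-Frobenius arguments. Write $\bar x=(-x_1,x_2,\ldots,x_d)$.

\begin{lemma}\label{lem:reflect}
Let $1\le r<2$. Suppose that $f\ne0$ satisfies $f(\bar x)=-f(x)$ and $Pf=\lambda f$, where $|\lambda|\ge1/2$. Then $r=1$ and $f$ is a multiple of $x_1$.
\end{lemma}

\begin{proof}
Let $B^+=\{x:\|x\|<1,\ x_1>0\}$. For $x\in B^+$,
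\begin{equation}\label{eq:half}
Pf(x)=\frac1{|L_x|}\int_{B^+}\big(h_r(x,y)-h_r(x,\bar y)\big)f(y)\,dy .
\end{equation}
The kernel in \eqref{eq:half} is non-negative, because $\|x-y\|\le\|x-\bar y\|$ for $x,y\in B^+$. Hence the function $g(x):=\operatorname{sgn}(x_1)|f(x)|$ satisfies $Pg\ge|\lambda|g$ on $B^+$. With $\ell(x)=x_1$, Lemma \ref{lem:caps} gives
\[
|\lambda|\langle g,\ell\rangle\le\langle Pg,\ell\rangle=\langle g,\beta\ell\rangle\le\half\langle g,\ell\rangle .
\]
Here $\langle g,\ell\rangle>0$, and the last inequality is strict if $r>1$. It follows that $r=1$, $|\lambda|=1/2$ and $Pg=g/2$.

We claim that $f$ has no zero in $B^+$. For $x,y\in B^+$ write $x\sim y$ if $\|x-y\|<1<\|x-\bar y\|$; this relation is symmetric and open. If $g(x)=0$, then \eqref{eq:half} for $g$, together with continuity, shows that $g(y)=0$ for every $y\sim x$. Every $x\in B^+$ satisfies $x\sim te_1$ with $t=\sqrt{1-\|x\|^2}$, and $te_1\sim se_1$ whenever $s,t\in(0,1)$ and $s+t>1$. Any two points of $B^+$ are thus joined by a finite chain. A single zero would force $f=0$, which proves the claim.

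Since $B^+$ is connected, $f=\pm g$, and so $\lambda=1/2$. Choose $c$ so that $f-c\ell$ vanishes at some point of $B^+$. If $f-c\ell$ were not identically zero, it would satisfy the hypotheses of the lemma and contradict the claim.
\end{proof}

For radial functions we use Doeblin's argument: each step forgets the distance to the origin with probability larger than $1/2$.

\begin{lemma}\label{lem:radial}
Let $1\le r<2$, and let $f$ be a non-constant radial eigenfunction with eigenvalue $\lambda$. Then $|\lambda|<1/2$.
\end{lemma}

\begin{proof}
Let $\nu$ be the uniform probability measure on $B$, and let $\sigma_x(b)$ be the proportion of the sphere $b\,\partial B$ that lies in $x+rB$. As $f$ is radial,
\[
Pf(x)=\int f(y)p_x(y)\,d\nu(y),\qquad p_x(y):=\frac{\sigma_x(\|y\|)}{\nu(L_x)},
\]
and $p_x$ is a probability density with respect to $\nu$. The convex set $x+rB$ contains the origin, so $\sigma_x$ is non-increasing. Thus $p_x\ge c(x):=\sigma_x(1)/\nu(L_x)$ on $B$.

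We show that $c(x)>1/2$. If $\|x\|\le r-1$, then $c(x)=1$. Otherwise take $x=ae_1$, so that $\sigma_x(1)$ is the proportion of $\partial B$ on which $y_1\ge\xi$. If $\xi\le0$, then $\sigma_x(1)\ge1/2$ and $\nu(L_x)<1$, as needed. If $\xi>0$, consider the cone $\{y\in B:y_1\ge\xi\|y\|\}$. It has measure $\sigma_x(1)$, and it contains $C$ together with a further set of positive measure. By Lemma \ref{lem:caps},
\[
\sigma_x(1)>\nu(C)=(1-\beta(x))\,\nu(L_x)\ge\half\nu(L_x).
\]

We may assume that $\lambda\ne0$, so that $f$ is continuous. Let it attain its maximum at $x$ and its minimum at $x'$, and put $c=\min(c(x),c(x'))$. The functions $p_x-c$ and $p_{x'}-c$ are non-negative, and each has integral $1-c$. Hence
\[
|\lambda|\,(f(x)-f(x'))=|Pf(x)-Pf(x')|\le(1-c)\,(f(x)-f(x')),
\]
and $|\lambda|\le1-c<1/2$.
\end{proof}

\begin{lemma}\label{lem:euclid}
Let $1\le r<2$. The eigenfunctions of $P$ with $|\lambda|\ge1/2$ are the constants and, if $r=1$, the linear functions.
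\end{lemma}

\begin{proof}
Suppose that $f\ne0$ is an eigenfunction with $|\lambda|\ge1/2$ that is orthogonal to the functions listed. For a reflection $\tau$ in a hyperplane through the origin, $f-f\circ\tau$ lies in the same eigenspace, has the same orthogonality properties, and is odd under $\tau$. After a rotation, Lemma \ref{lem:reflect} shows that it vanishes. Any two points of equal norm are exchanged by such a reflection, so $f$ is radial. This contradicts Lemma \ref{lem:radial}.
\end{proof}

\section{Construction of norms with a small spectral gap}\label{sec:counter}

Fix $r\in(0,2)\setminus\{1\}$. Let $(U,U')$ be a random edge of $[-1,1]$, and put
\[
m:=\E|U|,\qquad m':=\frac1r\,\E|U-U'| .
\]

\begin{lemma}\label{lem:means}
If $r<1$ then $m<m'$, and if $r>1$ then $m>m'$.
\end{lemma}

\begin{proof}
On $[0,1]$, the density of $|U-U'|/r$ is proportional to $2-rt$, and that of $|U|$ is proportional to $\min(2,2r,1+r-t)$. Integration gives
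\[
m'=\frac{2(3-r)}{3(4-r)},\qquad
m=\begin{cases}\dfrac{6-3r+r^2}{3(4-r)}&r<1,\\[3mm]
\dfrac{2+3r^2-r^3}{3r(4-r)}&r>1.\end{cases}
\]
Thus $m-m'$ equals $\frac{r(r-1)}{3(4-r)}$ for $r<1$, and $\frac{(r-1)(2-(2-r)^2)}{3r(4-r)}$ for $r>1$.
\end{proof}

Let $(u,u')$ be a random edge of $[-1,1]^N$. Its coordinate pairs are independent copies of $(U,U')$. For fixed $\alpha>0$, the law of large numbers gives, as $N\to\infty$,
\begin{equation}\label{eq:LLN}
T_N:=\Big(1-\frac\alpha N\|u\|_1,\ 1-\frac\alpha N\|u'\|_1,\ r-\frac\alpha N\|u-u'\|_1\Big)
\longrightarrow\big(1-\alpha m,\ 1-\alpha m,\ r(1-\alpha m')\big)
\end{equation}
in probability. The vectors $T_N$ stay in a bounded set.

For $t\in\R^3$, let $S(t)=\{(s,s')\in\R^2:|s|\le t_1,\ |s'|\le t_2,\ |s-s'|\le t_3\}$, and define
\[
\Phi(t):=\iint_{S(t)}(s-s')^2\,ds\,ds',\qquad \Psi(t):=\iint_{S(t)}(s^2+s'^2)\,ds\,ds' .
\]
Both functions are continuous on $\R^3$. For $0<b\le a$, the sections of $S(a,a,b)$ parallel to either axis have length between $b$ and $2b$. Hence $\Phi(a,a,b)\le4ab^3$ and $\Psi(a,a,b)\ge\frac43a^3b$, so that
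\begin{equation}\label{eq:ratio}
\frac{\Phi(a,a,b)}{\Psi(a,a,b)}\le\frac{3b^2}{a^2}.
\end{equation}

\begin{lemma}\label{lem:counter}
For every $\eps>0$ there is a norm as in Theorem \ref{thm:counter} for which $1-\lambda_2<\eps$.
\end{lemma}

\begin{proof}
In both cases below we apply \eqref{eq:var} to the last coordinate $s$, which is an odd function.

\smallskip
\noindent{\bf Case 1 ($r<1$).}
On $\R^N\times\R$ define
\[
\|(u,s)\|:=\max\Big\{\|u\|_\infty,\ \frac\alpha N\|u\|_1+|s|\Big\}.
\]
The pair $(u,s),(u',s')$ is an edge of the unit ball exactly when $(u,u')$ is an edge of the cube and $(s,s')\in S(T_N)$. By \eqref{eq:var}, \eqref{eq:LLN} and bounded convergence, for $\alpha<1/m'$,
\[
1-\lambda_2\le\frac{\E\,\Phi(T_N)}{\E\,\Psi(T_N)}\ \xrightarrow[N\to\infty]{}\ \frac{\Phi(a,a,b)}{\Psi(a,a,b)},
\qquad a=1-\alpha m,\quad b=r(1-\alpha m').
\]
As $\alpha\uparrow1/m'$, we have $b\downarrow0$, while $a\to1-m/m'>0$ by Lemma \ref{lem:means}. By \eqref{eq:ratio}, it suffices to take $\alpha$ close to $1/m'$ and then $N$ large.

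\smallskip
\noindent{\bf Case 2 ($r>1$).}
Now the cube relaxes the condition on the edge vector instead of tightening it. We use this to decouple the two endpoints in an intermediate block of coordinates. Since $m>m'$, we can fix $\alpha<1/m$ so close to $1/m$ that
\[
q:=1-\alpha m>0\qquad\text{and}\qquad q':=r(1-\alpha m')>2q .
\]
Since $r<2$, \eqref{eq:ratio} allows us to fix $\theta\in(0,r/2)$ so close to $r/2$ that the point $t^*:=(1-\theta,1-\theta,r-2\theta)$ satisfies $\Phi(t^*)/\Psi(t^*)<\eps$. On $\R^N\times\R^M\times\R$ define
\[
\|(u,z,s)\|:=\max\Big\{\|u\|_\infty,\ \frac\alpha N\|u\|_1+\|z\|_\infty,\ \frac\theta q\|z\|_\infty+|s|\Big\}.
\]
Put
\begin{align*}
Z(t)&:=\{(z,z')\in\R^M\times\R^M:\|z\|_\infty\le t_1,\ \|z'\|_\infty\le t_2,\ \|z-z'\|_\infty\le t_3\},\\
V(z,z')&:=\Big(1-\frac\theta q\|z\|_\infty,\ 1-\frac\theta q\|z'\|_\infty,\ r-\frac\theta q\|z-z'\|_\infty\Big).
\end{align*}
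The pair $(u,z,s),(u',z',s')$ is an edge exactly when $(u,u')$ is an edge of the cube, $(z,z')\in Z(T_N)$, and $(s,s')\in S(V(z,z'))$. The functions
\[
\Phi_M(t):=\iint_{Z(t)}\Phi(V(z,z'))\,dz\,dz',\qquad
\Psi_M(t):=\iint_{Z(t)}\Psi(V(z,z'))\,dz\,dz'
\]
are continuous, and $\Psi_M(q,q,q')>0$. For fixed $M$, \eqref{eq:var} and \eqref{eq:LLN} give
\begin{equation}\label{eq:second}
1-\lambda_2\le\frac{\E\,\Phi_M(T_N)}{\E\,\Psi_M(T_N)}\ \xrightarrow[N\to\infty]{}\ \frac{\Phi_M(q,q,q')}{\Psi_M(q,q,q')} .
\end{equation}

Because $q'>2q$, the set $Z(q,q,q')$ is all of $[-q,q]^M\times[-q,q]^M$. The limit in \eqref{eq:second} is therefore $\E\,\Phi(V(z,z'))/\E\,\Psi(V(z,z'))$, where $z$ and $z'$ are independent and uniform in $[-q,q]^M$. As $M\to\infty$, the norms $\|z\|_\infty$ and $\|z'\|_\infty$ tend to $q$, and $\|z-z'\|_\infty$ tends to $2q$, in probability. Thus $V(z,z')\to t^*$, and the ratio tends to $\Phi(t^*)/\Psi(t^*)<\eps$. We take $M$ large, and then $N$ large.

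\smallskip
In both cases the unit ball is a polytope that is invariant under sign changes of the coordinates.
\end{proof}

\section{Proofs of Theorems \ref{thm:cube}-\ref{thm:all}}\label{sec:proofs}

By Lemma \ref{lem:conv}, $\gamma(B,r)=1-\lambda_2$ and, almost surely, for every fixed $j\ge1$,
\begin{equation}\label{eq:max}
\lim_{n\to\infty}\max_{k>j}|\lambda_k^{(n)}|=\max(\lambda_{j+1},|\lambda_-|).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
The operator for $[-1,1]^d$ is the $d$-th tensor power of the operator for $[-1,1]$. Its eigenvalues are thus the products of $d$ one-dimensional eigenvalues. By Lemma \ref{lem:monotone}, every product other than $1\cdots1$ has modulus at most $\lambda(r)$, and $\lambda(r)$ itself occurs. Hence $\gamma(B,r)=1-\lambda(r)$, and \eqref{eq:max} gives the last assertion of the theorem.

Continuity on $(0,2]$ is Lemma \ref{lem:general}(3), and strict monotonicity is Lemma \ref{lem:strict}. At $r=2$ the operator is the projection onto the constants, so $\gamma(B,r)\to1$ as $r\to2$. In dimension one the density of $\pi$ is at least $1/4$, and so $\E X^2\ge1/6$. Taking $f(x)=x$ in \eqref{eq:var} gives $\gamma(B,r)\le3r^2$, which tends to $0$ with $r$.
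\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euclid}]
Part (1) and the upper bound in part (2) follow from Lemmas \ref{lem:conv} and \ref{lem:euclid} and from \eqref{eq:max}. For the lower bounds, take $\ell(x)=x_1$. By Lemma \ref{lem:caps},
\[
\lambda_2\ge\frac{\langle\ell,\beta\ell\rangle}{\langle\ell,\ell\rangle}.
\]
The right side exceeds $1/2$ when $r<1$. It is positive for every $r<2$, since $\beta\ge0$ everywhere and $\beta(x)>0$ for $\|x\|>|1-r|$. Finally, $\lambda_2<1$ by Lemma \ref{lem:general}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Apply Lemma \ref{lem:conv} to the norms of Lemma \ref{lem:counter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Part (1) follows from Lemmas \ref{lem:conv} and \ref{lem:three}. For every norm, $P$ has the eigenvalue $1$, and has the eigenvalue $1/2$ with multiplicity at least $d$. The conclusion of Theorem \ref{thm:euclid}(1) is therefore equivalent to the condition $\max(\lambda_{d+2},|\lambda_-|)<1/2$. By Lemma \ref{lem:general}(3), this condition is open. It holds for the Euclidean ball by Lemma \ref{lem:euclid}, and for the cube by the result of \cite{AABR} recalled in the Introduction.
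\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The three assertions follow, in order, from Theorem \ref{thm:euclid}, Theorem \ref{thm:counter} with $\eps=1/2$, and Theorem \ref{thm:all}(2).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The limiting gap of the cube increases strictly from $0$ to $1$, and the trichotomy of \cite{AABR} extends to the Euclidean ball but not to all norms. By Theorem \ref{thm:counter}, $r=1$ is the only radius in $(0,2)$ at which the gap could have a positive lower bound that is uniform over all norms and dimensions.

We have not been able to decide whether $\gamma(B,1)=1/2$ for every norm. By Lemma \ref{lem:three}, this is equivalent to the inequality
\[
\operatorname{Var}f(X)\le\E\big[(f(X)-f(Y))^2\big]\qquad\text{for all even } f\in L^2(\pi),
\]
where $(X,Y)$ is a random edge at radius $1$. Two further questions are left open: whether $\gamma(B,r)<1/2$ for every norm when $r<1$, and whether the gap of the Euclidean ball is monotone in $r$.

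\end{document}
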